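\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\lm}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mR}{\mathcal R}
\newcommand{\mG}{\mathcal G}
\newcommand{\mO}{\mathcal O}
\newcommand{\err}{\mathsf e}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title{{\bf Quasi-periodic Euler flows in 3D\\ by a single Newton iteration}}
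\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
We give a short, self-contained proof of the theorem of Baldi and Montalto
on time-quasi-periodic solutions of the incompressible Euler equation on $\T^3$
with a small reversible force.
The equation is written for the Lagrangian flow map and solved by one Newton
iteration on trigonometric polynomials.
Neither pseudo-differential calculus nor tame estimates are needed.

\tableofcontents

\section{Introduction}

An ideal incompressible fluid on $\T^3$, $\T := \R/2\pi\Z$,
driven by a small force with frequency vector $\omega \in \R^\nu$, obeys
\[
\pa_t U + U \cdot \nabla U + \nabla p = \e f(\omega t, x), \qquad \dv U = 0 .
\]
A velocity $U = \zeta + u(\omega t, x)$, with $\zeta \in \R^3$ constant,
and a pressure $p(\omega t,x)$ give a solution if, on $\T^\nu \times \T^3$,
\begin{equation}\label{euler}
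\begin{cases}
\omega \cdot \pa_\ph u + \zeta \cdot \nabla u + u \cdot \nabla u + \nabla p = \e f(\ph,x), \\
\dv u = 0 .
\end{cases}
\end{equation}
Throughout, \emph{even} and \emph{odd} refer to the simultaneous change of sign
of all $\nu+3$ angles. The force is assumed to be odd:
\begin{equation}\label{odd}
f(-\ph,-x) = - f(\ph,x).
\end{equation}
Let $\| \cdot \|_{H^s}$ be the norm of $H^s(\T^{\nu+3})$, and let the parameters
$(\omega,\zeta)$ range in a fixed bounded open set $\Omega \subset \R^{\nu+3}$.

\begin{theorem}\label{main}
Let $s \geq 0$ and $b \in (0,1)$. There is an integer $q = q(\nu,s,b)$ with the following property.
For every $f \in C^q(\T^\nu \times \T^3, \R^3)$ satisfying \eqref{odd}
there are $\e_0 \in (0,1)$ and $C>0$, depending on $f,\nu,s,b,\Omega$,
and for every $\e \in (0,\e_0)$ there is a Borel set $\Omega_\e \subseteq \Omega$ with
\[
|\Omega \setminus \Omega_\e| \leq C \e^{1/q},
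\]
such that, for all $(\omega,\zeta) \in \Omega_\e$, system \eqref{euler} has an even
solution $(u,p)$ of class $C^1 \cap H^s$ with
$\| u \|_{H^s} + \| p \|_{H^s} \leq C \e^b$.
\end{theorem}

This is Theorem 1.1 of Baldi and Montalto \cite{BM}, where it is stated for one value of $s$
and one value of $b$. The contribution of this paper is the proof.
It also shows that $u$ and $p$ are $C^\infty$ when $f$ is (Remark \ref{smooth}),
and it implies the vorticity form of the result (Remark \ref{vorticity}).

\bigskip

\noindent
\emph{Related literature: Euler equations.}
For the unforced equation, quasi-periodic solutions have been built without small divisors,
by gluing localized flows, in \cite{CF} and \cite{EPT}.
For the forced equation, the method of \cite{BM} was carried over to the inviscid limit
of the 2D Navier--Stokes equation by Franzoi and Montalto \cite{FM}.
The description of the fluid by a volume-preserving flow map, which we use, is classical;
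see \cite{Arnold}, \cite{EM}.

\medskip

\noindent
\emph{Related literature: KAM for quasilinear PDEs.}
The proof in \cite{BM} belongs to the line of work of \cite{IPT}, \cite{BBM}, \cite{BLM}.
At each step of a Nash--Moser scheme it runs three further infinite iterations.
The first straightens the transport operator, as in \cite{FGMP};
the second removes a matrix-valued symbol of order zero;
the third, which follows a pseudo-differential regularization, block-diagonalizes what is left.
Alazard and Shao \cite{AS} replaced such iterations by paradifferential fixed point arguments
for a class of forced hyperbolic systems. Their nonlinearities are local, so their theorem
does not cover the pressure term in \eqref{euler}.

\subsection{Description of the strategy}

\begin{itemize}
\item {\bf Lagrangian unknown.}
We look directly for the map $x = y + \alpha(\ph,y)$ that straightens the particle paths.
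The only derivative left in the linearized operator $L$ is then
$D = \omega \cdot \pa_\ph + \zeta \cdot \nabla$,
and its only nonlocal ingredient is the Leray projector $P$ of the flat torus.
The linearization uses the substitution $h = (I+\nabla\alpha)\eta$ of
KAM theory in configuration space \cite{SZ}, \cite{LM}, and gives an approximate inverse
in the sense of Zehnder \cite{Z}.

\item {\bf One algebra of operators.}
The symbol $P(j)$ depends only on the line through $j$, so it is Lipschitz when $\Z^3$
is viewed inside the projective space $\R\mathrm{P}^3$.
Operators with coefficients of this kind form a normed algebra.
Since $j$ and $-j$ approach each other in $\R\mathrm{P}^3$ as $|j| \to \infty$,
\emph{every reversible Fourier multiplier in the algebra is $O(1/|j|)$}.
Hence only polynomially many Melnikov conditions have to be imposed at each scale,
and no regularization is required.
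That evenness in $j$ and reversibility together cancel the term of order zero
was discovered in \cite{BM}; here this is built into the norm.
The norm is in the spirit of the T\"oplitz--Lipschitz property of Eliasson and Kuksin \cite{EK}.
The $3 \times 3$ block normal form, and the measure estimate through the ninth derivative
of a determinant, are taken from \cite{BM}.

\item {\bf One iteration.}
We never reduce $L$ exactly. Each step corrects both $\alpha$ and an approximate
reduction of $L$, as is done for finite-dimensional tori and their Floquet transformations
in \cite{HL}, \cite{JO}.
As in \cite{CW}, \cite{Bourgain}, the approximate solutions are trigonometric polynomials.
Their degree goes from $N$ to $N^{4/3}$ in one step, and the only information
we need on high norms is that each derivative costs a factor $N$.
\end{itemize}

\section{Norms and linear operators}

{\bf Notations.}
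We set $d := \nu+3$, $\lm := (\omega,\zeta)$, $\theta := (\ph,y) \in \T^d$ and
$D := \lm \cdot \pa_\theta$.
The last three components of $k \in \Z^d$ form the vector $\bar k \in \Z^3$.
The operators $\nabla, \dv, \curl, \Delta$ act on $y$ only, and
$(\nabla \alpha)_{il} = \pa_l \alpha_i$.
Vectors carry the Euclidean norm and matrices the operator norm.
We fix an open ball $\Lambda \subset \R^d$ containing all points within distance $1$ of $\Omega$.

The constants implied by $\lesssim$ may depend on $\nu,\Omega,f,s,b$ and on orders
of differentiability, but not on $\e \in (0,1)$, on the scale $N \geq 2$,
or on the parameter set $U$.
The letter $c$ denotes an exponent that \emph{depends on $\nu$ only}
and may grow from line to line.

\subsection{Function spaces}

Let $U \subseteq \Lambda$ be open. For a scalar-, vector- or matrix-valued $g \in C^9(U)$,
and for a function $u = \sum_{k} u_k(\lm) e^{\ii k \cdot \theta}$, put
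\[
[g]_U := \sum_{|\beta| \leq 9} \frac{1}{\beta!} \sup_U |\pa_\lm^\beta g| ,
\qquad
|u|_\sigma := \sum_{k \in \Z^d} (1+|k|)^\sigma [u_k]_U \quad (\sigma \geq 0).
\]
Both norms are submultiplicative, by the Leibniz rule, and $|Du|_\sigma \lesssim |u|_{\sigma+1}$.
We say that $u$ has \emph{degree} at most $N$ if $u_k = 0$ for $|k| > N$;
in that case $|u|_\sigma \leq (1+N)^\sigma |u|_0$.
The truncation to $|k| \leq M$ is $\Pi_M$, and $\Pi_M^\bot := 1 - \Pi_M$.
For a real vector field $\alpha$ we write $g_\alpha(\theta) := g(\ph, y + \alpha(\theta))$.

\begin{lemma}[\bf Composition]\label{composition}
Let $m \geq d+2$ be an integer and $g \in C^{m+9}(\T^d)$.
If $\alpha$ is real, $\deg \alpha \leq N$ and $|\alpha|_0 \leq 1$, then
\[
|g_\alpha|_0 \lesssim N^d, \qquad
|\Pi_M^\bot g_\alpha|_1 \lesssim N^m M^{d+1-m} \quad (M \geq 1),
\]
with constants depending on $m$ and $\|g\|_{C^{m+9}}$.
\end{lemma}

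\begin{proof}
For $|\beta| \leq 9$ and $|\gamma| \leq m$ we have
$|\pa_\lm^\beta \pa_\theta^\gamma \alpha| \lesssim N^{|\gamma|}$ pointwise.
By the chain rule, $g_\alpha$ obeys the same bounds.
Integration by parts gives $[(g_\alpha)_k]_U \lesssim \min\{ 1, (N/|k|)^m \}$,
and we sum over $k$.
\end{proof}

\subsection{An algebra of operators}

For $j,j' \in \Z^3$ let $\langle j \rangle := (1+|j|^2)^{1/2}$ and
\[
\delta(j,j') := \frac{|j-j'| + |j \times j'|}{\langle j \rangle \langle j' \rangle}.
\]
This is comparable to the angle between the lines of $\R^4$ through $(1,j)$ and $(1,j')$.
From $(j+\bar k) \times (j'+\bar k) = j \times j' + (j-j') \times \bar k$ and
$\langle j \rangle \leq (1+|k|) \langle j + \bar k \rangle$ we get
\begin{equation}\label{shift}
\delta(j+\bar k, j'+\bar k) \leq (1+|k|)^3 \, \delta(j,j').
\end{equation}

By an \emph{operator of degree at most $N$} we mean a linear map $R$ on vector fields of the form
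\[
R \big( v \, e^{\ii (\ell \cdot \ph + j \cdot y)} \big)
= \sum_{|k| \leq N} R_k(j) v \; e^{\ii k \cdot \theta} e^{\ii (\ell \cdot \ph + j \cdot y)},
\qquad v \in \C^3, \ (\ell,j) \in \Z^\nu \times \Z^3,
\]
where the coefficients $R_k(j) \in \Mat_{3 \times 3}(\C)$ are $C^9$ functions of $\lm \in U$ and
\[
\| R \| := \sum_k \Big( (1+|k|)^3 \sup_j \, [R_k(j)]_U
+ \sup_{j \neq j'} \frac{[R_k(j) - R_k(j')]_U}{\delta(j,j')} \Big) < \infty .
\]
We write $\| R \|_\Lambda$ when $U = \Lambda$.
An operator $Q$ of degree $0$ is a \emph{multiplier}, and its coefficients are written $Q(j)$.
The terms of $R$ with $k=0$ form a multiplier $R_0$, with $\|R_0\| \leq \|R\|$.
Multiplication by a matrix-valued trigonometric polynomial $A$ has norm $|A|_3$.
The commutator $\dot R := [D,R]$ has coefficients $\ii (\lm \cdot k) R_k(j)$,
so $\|\dot R\| \lesssim N \|R\|$.

The Leray projector $P$ is the multiplier with $P(0) = I$ and,
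for $j \neq 0$, $P(j)$ the orthogonal projection onto $j^\bot$.
Thus $1-P = \nabla \Delta^{-1} \dv$, where $\Delta^{-1}$ is set to $0$ on the modes $j=0$,
and $|Pu|_\sigma \leq |u|_\sigma$.

\begin{lemma}\label{algebra}
One has $|Ru|_0 \leq \|R\| \, |u|_0$, $\|RR'\| \leq \|R\| \, \|R'\|$ and $\|P\| \leq 3$.
\end{lemma}

\begin{proof}
The first bound is immediate. For the second, note that
\[
(RR')_{k''}(j) = \sum_{k+k' = k''} R_k(j + \bar k') R'_{k'}(j).
\]
Fix $k,k'$. Let $x,z$ be the two suprema associated with $R_k$ in the definition of the norm,
let $x',z'$ be those of $R'_{k'}$, and put $w := (1+|k|)^3$, $w' := (1+|k'|)^3$.
By \eqref{shift}, the term $(k,k')$ contributes to $\|RR'\|$ at most
\[
w w' x x' + z w' x' + x z' \leq (wx + z)(w'x' + z').
\]
Summing over $k,k'$ gives the claim.
Finally, $|P(j) - P(j')| = |j \times j'| / (|j||j'|) \leq 2\delta(j,j')$ for $j,j' \neq 0$,
and $|P(j) - P(0)| = 1 \leq 2 \delta(j,0)$ for $j \neq 0$.
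\end{proof}

\subsection{Real and reversible operators}

Let $(Su)(\theta) := u(-\theta)$. From now on, even and odd functions are understood to be real.
An operator $R$ is \emph{even} if it preserves real functions and $SRS = R$.
It is \emph{odd} (or reversible) if it preserves real functions and $SRS = -R$.
Parities multiply under composition; $P$ is even and $D$ is odd.
The coefficients of $SRS$ are $R_{-k}(-j)$, and those of the complex conjugate of $R$ are
$\overline{R_{-k}(-j)}$. In particular $R_0$ has the same parity as $R$.

\begin{lemma}[\bf Odd multipliers decay]\label{decay}
If $Q$ is an odd multiplier, then $Q(0) = 0$ and $[Q(j)]_U \leq \|Q\|/|j|$ for $j \neq 0$.
\end{lemma}

\begin{proof}
We have $2Q(j) = Q(j) - Q(-j)$ and $\delta(j,-j) \leq 2/|j|$.
\end{proof}

\section{The linearized operator}

For a real vector field $\alpha$ on $\T^d$ define
\[
A := I + \nabla \alpha, \qquad
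\rho(\alpha) := \det A, \qquad
E(\alpha) := A^\top \big( D^2 \alpha - \e f_\alpha \big).
\]
We shall solve the Euler equation in its Lagrangian form
\begin{equation}\label{lagrange}
P E(\alpha) = 0, \qquad \rho(\alpha) = 1 ,
\end{equation}
and return to \eqref{euler} in Section \ref{sec:proof}.
If $\alpha$ is odd, then $A$ and $\rho$ are even and, by \eqref{odd}, $E$ is odd.
With $\dot A := \nabla D\alpha$, set
\begin{gather*}
T\eta := A^\top \big( A \, D^2 \eta + 2 \dot A \, D\eta \big), \\
K := 1 + P(A^\top A - I)P, \qquad J := 2 P A^\top \dot A P, \qquad L := KD + J .
\end{gather*}
For odd $\alpha$, the operator $K$ is even and $J$ is odd.
Moreover $L$ commutes with $P$, and
\begin{equation}\label{factor}
P T \eta = L D \eta \qquad \text{whenever } \eta = P\eta .
\end{equation}

\begin{lemma}\label{linearization}
Let $\alpha,\eta$ be real trigonometric polynomials and $h := A\eta$. Then
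\[
E'(\alpha) h = T\eta + \nabla(\eta \cdot E) + (\curl E) \times \eta,
\qquad
\rho'(\alpha) h = \dv(\rho \, \eta).
\]
Furthermore, the average of $\rho(\alpha)$ in $y$ equals $1$.
\end{lemma}

\begin{proof}
Let $g := D^2\alpha - \e f_\alpha$, so that $E = A^\top g$.
Differentiating in $y$ gives $\eta \cdot \nabla g = (D^2 A)\eta - \e (\nabla f)_\alpha h$.
Therefore
\[
g'(\alpha) h = D^2(A\eta) - \e (\nabla f)_\alpha h
= A \, D^2\eta + 2 \dot A \, D\eta + \eta \cdot \nabla g ,
\]
and $E'(\alpha)h = T\eta + A^\top(\eta \cdot \nabla g) + (\nabla h)^\top g$.
We sum over repeated indices and use $\pa_l A_{im} = \pa_m A_{il}$.
The $l$-th component of the last two terms is
\[
A_{il} \eta_m \pa_m g_i + g_i \, \pa_l (A_{im} \eta_m)
= \eta_m \pa_m E_l + E_m \pa_l \eta_m
= \pa_l(\eta \cdot E) + \eta_m (\pa_m E_l - \pa_l E_m),
\]
which proves the first formula.
By the Piola identity $\pa_l (\operatorname{cof} A)_{il} = 0$, for any $h$ one has
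$\rho'(\alpha) h = \dv \big( (\operatorname{cof} A)^\top h \big)$.
For $h = A\eta$ this is $\dv(\rho\eta)$.
It also shows that the $y$-average of $\rho(t\alpha)$ does not depend on $t$.
\end{proof}

\begin{lemma}\label{taylor}
Let $f \in C^{d+13}$, and let $\alpha$ and $\alpha_+ = \alpha + h$ be real, of degree at most $N$,
with $|\alpha|_0, |\alpha_+|_0 \leq 1$. Then
\begin{gather*}
|E(\alpha_+) - E(\alpha) - E'(\alpha)h|_0
+ |\rho(\alpha_+) - \rho(\alpha) - \rho'(\alpha)h|_0 \lesssim N^c |h|_0^2, \\
\| K(\alpha_+) - K(\alpha) \| + \| J(\alpha_+) - J(\alpha) \| \lesssim N^c |h|_0 .
\end{gather*}
\end{lemma}

\begin{proof}
The functions $\rho$, $A^\top A$, $A^\top \dot A$ are polynomials in $\nabla\alpha$ and $\nabla D\alpha$,
and each derivative costs a factor $\lesssim N$. This gives the bounds for $\rho, K, J$.
For $E$, use Taylor's formula with integral remainder and
\[
E''(\alpha)[h,h] = 2 (\nabla h)^\top \big( D^2 h - \e (\nabla f)_\alpha h \big)
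- \e A^\top (\nabla^2 f)_\alpha [h,h].
\]
Along the segment from $\alpha$ to $\alpha_+$, Lemma \ref{composition} with $m = d+2$
bounds the two compositions by a constant times $N^d$.
\end{proof}

\section{Reducibility and inversion}

In this section we carry out one step of the iteration.
Besides $\alpha$, the unknowns are an operator $B$ and a multiplier $Q$
which approximately reduce $L$ to $D+Q$.

\begin{definition}
A \emph{triple of degree $N$ on $U$} consists of an odd vector field $\alpha$ and an even operator $B$,
both defined on $U$ and of degree at most $N$, and an odd multiplier $Q$ defined on all of $\Lambda$.
Its \emph{errors} are
\begin{equation}\label{errors}
\begin{aligned}
\err & := |PE(\alpha)|_0 + |\rho(\alpha) - 1|_0, \\
\mR & := LB - KB(D+Q) = K \dot B + JB - KBQ .
\end{aligned}
\end{equation}
The triple is \emph{small} if $|\alpha|_4 + \|B-1\| + \|Q\|_\Lambda \leq \kappa$.
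\end{definition}

Note that $\mR$ is an odd operator of degree at most $3N$.
The constant $\kappa = \kappa(\nu,\Omega) \in (0,\frac14]$ is fixed so small that
\eqref{ninth} below holds and that
\begin{equation}\label{half}
\| 1 - KB \| \leq \tfrac12
\end{equation}
for every small triple. The latter is possible because
$\|K - 1\| \leq 9 \, |A^\top A - I|_3$ by Lemma \ref{algebra}.

For $k \in \Z^d \setminus \{0\}$ and $j \in \Z^3$, consider the linear map
of $\Mat_{3\times 3}(\C)$ into itself
\[
H_k(j) X := \ii (\lm \cdot k) X + Q(j + \bar k) X - X Q(j).
\]
With $\tau := 36(d+1)$, the non-resonant set at scale $N$ is
\[
\mO(Q,N) := \big\{ \lm \in \Lambda : \ |H_k(j) X| \geq N^{-\tau} |X|
\ \text{ for all } X, \ j, \text{ and } 0 < |k| \leq N \big\}.
\]
It is closed in $\Lambda$.
For $\mG \subseteq \Omega$, let $U(\mG,N) \subseteq \Lambda$ be the open neighborhood of $\mG$
of radius $N^{-\tau-2}$.

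\begin{proposition}[\bf Newton step]\label{step}
There is $c_0 = c_0(\nu)>0$ such that, for every integer $a \geq c_0$ and every odd
$f \in C^q$ with $q := 12a + 5d + 14$, the following holds for all $N \geq N_*(a,f,\nu,\Omega)$.
Let $\mG \subseteq \Omega$, and let $(\alpha,B,Q)$ be a small triple of degree $N$
on $U := U(\mG,N)$ with
\begin{equation}\label{hyp}
\err \leq N^{-2a}, \qquad \|\mR\| \leq N^{-a}.
\end{equation}
Put $N_+ := N^{4/3}$ and $\mG_+ := \mG \cap \mO(Q,N_+)$.
Then there is a triple $(\alpha_+,B_+,Q_+)$ of degree $N_+$ on $U_+ := U(\mG_+,N_+)$ such that
\begin{align}
|\alpha_+ - \alpha|_0 & \leq N^{c_0 - 2a}, &
\|B_+ - B\| + \|Q_+ - Q\|_\Lambda & \leq N^{c_0 - a}, \label{increments} \\
\err_+ & \leq N^{c_0 - 3a}, &
\|\mR_+\| & \leq N^{c_0 - 2a}. \label{newerrors}
\end{align}
\end{proposition}

The rest of the section proves Proposition \ref{step}.
We take $N$ large whenever needed, and norms are taken on $U_+ \subseteq U$ unless stated otherwise.
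The number $c_0$ is any number larger than the finitely many exponents $c$ that occur;
the implied constants are then absorbed by the choice of $N_*$.

\subsection{The homological equations}

\begin{lemma}\label{homological}
Let $Y$ be an odd operator, $g$ an odd vector field, and $\xi$ an even vector field with $\xi_0 = 0$,
all of degree at most $N_+$. On $U_+$ the equations
\[
[D+Q,\Psi] = Y_0 - Y, \qquad (D+Q) w = g, \qquad D\eta = \xi
\]
have solutions $\Psi$ (even), $w$ (even) and $\eta =: D^{-1}\xi$ (odd),
of degree at most that of the data, with
\[
\|\Psi\| \lesssim N^c \|Y\|, \qquad |w|_0 \lesssim N^c |g|_0, \qquad |\eta|_0 \lesssim N^c |\xi|_0 .
\]
\end{lemma}

\begin{proof}
Let $0 < |k| \leq N_+$. On the ball $\Lambda$, the map $\lm \mapsto H_k(j)$ has Lipschitz constant
at most $|k| + 2\kappa \leq 2N_+$. Each point of $U_+$ is within $N_+^{-\tau-2}$ of $\mO(Q,N_+)$, so
\begin{equation}\label{lower}
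|H_k(j) X| \geq \tfrac12 N_+^{-\tau} |X| \quad \text{on } U_+ .
\end{equation}
Since $[H_k(j)]_\Lambda \lesssim N_+$, differentiating the inverse nine times gives
$[H_k(j)^{-1}]_{U_+} \lesssim N^c$, uniformly in $j$.
By \eqref{shift}, $[H_k(j) - H_k(j')]_\Lambda \lesssim N_+^3 \delta(j,j')$.
The resolvent identity then yields
\[
[H_k(j)^{-1} - H_k(j')^{-1}]_{U_+} \lesssim N^c \delta(j,j').
\]
The coefficients of $[D+Q,\Psi]$ with $k \neq 0$ are $H_k(j)\Psi_k(j)$.
So $\Psi_0 := 0$, $\Psi_k(j) := - H_k(j)^{-1} Y_k(j)$ solves the first equation,
with the stated bound.

For the second equation, $g_0 = 0$ because $g$ is odd.
On the mode $k$, the operator $D+Q$ acts by the matrix $\ii (\lm \cdot k) I + Q(\bar k)$.
Since $Q(0) = 0$, the inverse of this matrix is $H_k(0)^{-1} I$, which we have just estimated.
For the third equation, let $|j| \to \infty$ in \eqref{lower}.
By Lemma \ref{decay} we obtain $|\lm \cdot k| \geq \frac12 N_+^{-\tau}$,
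whence $[(\lm \cdot k)^{-1}]_{U_+} \lesssim N^c$.

Each solution is unique among those of degree at most $N_+$ whose $k=0$ term vanishes.
Applying $S$ and complex conjugation to the equations therefore gives the stated parities.
\end{proof}

In place of $(KB)^{-1}$ we use a partial sum of its Neumann series. Let
\[
M := N^{5/4}, \qquad r := \lceil N^{1/4} \rceil, \qquad
W := \sum_{i=0}^{r-1} (1-KB)^i, \qquad V := (1-KB)^r .
\]
The operator $W$ is even and has degree at most $3N(r-1) \leq 3M$. By \eqref{half}, on $U$,
\begin{equation}\label{neumann}
KBW = 1 - V, \qquad \|W\| \leq 2, \qquad \|V\| \leq 2^{-r} \lesssim N^{-a}.
\end{equation}
All the corrections below arise from $\alpha$, $B$, $Q$, $W$ and $\Pi_M E$ by a bounded number of products
and of operations that do not raise the degree.
\emph{Hence their degree is $\lesssim M$, and so at most $N_+$.}
In particular Lemma \ref{homological} applies, and each derivative costs a factor $\lesssim N^c$.

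\subsection{Correction of the flow map}

Write $E, \rho$ for $E(\alpha), \rho(\alpha)$. We first bound the high modes of $E$.
Since $A^\top D^2\alpha$ has degree at most $2N \leq M$, and $A$ has degree at most $M/2$,
we have $\Pi_M^\bot E = - \e \Pi_M^\bot ( A^\top \Pi_{M/2}^\bot f_\alpha )$.
Lemma \ref{composition} with $m := q - 9 = 12a + 5(d+1)$ gives
\begin{equation}\label{tail}
|\Pi_M^\bot E|_1 \lesssim N^m M^{d+1-m} = N^{-3a}.
\end{equation}
As $\curl E = \curl PE$, it follows that
\begin{equation}\label{curl}
|\curl E|_0 \lesssim M \err + N^{-3a} \lesssim N^{c-2a}.
\end{equation}

Define the odd vector fields
\[
\eta_1 := \nabla \Delta^{-1} (1-\rho), \qquad F := - P \big( \Pi_M E + T\eta_1 \big).
\]
By \eqref{hyp}, $|\eta_1|_0 + |F|_0 \lesssim N^{c-2a}$.
Also $\dv \eta_1 = 1 - \rho$, because $1-\rho$ has zero average in $y$.
Lemma \ref{homological} provides an even $w$ with
\begin{equation}\label{w}
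(D+Q) w = WF, \qquad |w|_0 \lesssim N^{c-2a}.
\end{equation}
Since $Q(0)=0$, we may add to $w$ a vector $z(\lm) \in \R^3$ without affecting the equation.
This changes the mean of $Bw$ by $B_0(0) z$.
As $[B_0(0) - I]_U \leq \kappa$, we have $[B_0(0)^{-1}]_U \leq 2$.
So we can arrange that \eqref{w} holds and that $Bw$ has zero mean on $\T^d$. Now put
\[
\eta_2 := P D^{-1} Bw, \qquad \eta := \eta_1 + \eta_2, \qquad
h := A\eta, \qquad \alpha_+ := \alpha + h .
\]
These fields are odd, and
\begin{equation}\label{h}
|\eta|_0 + |h|_0 \lesssim N^{c-2a}.
\end{equation}
This proves the first bound in \eqref{increments}, and shows that $|\alpha_+|_0 \leq 1$.

By \eqref{factor}, \eqref{errors}, \eqref{w} and \eqref{neumann},
\[
PT\eta_2 = PLBw = P(\mR w + KBWF) = F + P(\mR w - VF).
\]
Moreover $\dv\eta = 1 - \rho$, and $P$ annihilates gradients.
Lemma \ref{linearization} therefore gives
\begin{align*}
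P \big( E + E'(\alpha) h \big) & = P \big( \Pi_M^\bot E + \mR w - VF + (\curl E) \times \eta \big), \\
\rho - 1 + \rho'(\alpha) h & = \dv \big( (\rho - 1) \eta \big).
\end{align*}
By \eqref{hyp} and \eqref{neumann}--\eqref{h}, every term on the right has norm
$|\cdot|_0 \lesssim N^{c-3a}$.
By Lemma \ref{taylor}, applied at scale $N_+$, the Taylor remainders are $\lesssim N^{c-4a}$.
This proves the first bound in \eqref{newerrors}.

\subsection{Correction of the normal form}

The operator $Y := W\mR$ is odd, is defined on $U$, and satisfies $\|Y\| \leq 2N^{-a}$ there.
Let $\Psi$ be given by Lemma \ref{homological}, so that $\|\Psi\| \lesssim N^{c-a}$.
Let $\chi \in C_c^\infty(U)$ be real, with $\chi = 1$ on $U_+$ and $[\chi]_\Lambda \lesssim N^c$.
To construct it, take the indicator function of the $\frac12 N^{-\tau-2}$-neighborhood of $\mG$
and mollify it at scale $\frac14 N^{-\tau-2}$. Define
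\[
B_+ := B(1+\Psi), \qquad Q_+ := Q + \chi Y_0 .
\]
Then $B_+$ is even, $Q_+$ is an odd multiplier defined on all of $\Lambda$,
and the second bound in \eqref{increments} holds.
On $U_+$ we have $Q_+ = Q + Y_0$. Using $LB = \mR + KB(D+Q)$ and \eqref{neumann}, we compute
\begin{align*}
LB_+ - KB_+(D+Q_+)
& = \mR(1+\Psi) + KB \big( [D+Q,\Psi] - Y_0 - \Psi Y_0 \big) \\
& = \mR(1+\Psi) - KBW\mR - KB\Psi Y_0 \\
& = V\mR + \mR\Psi - KB\Psi Y_0 .
\end{align*}
The last line has norm $\lesssim N^{c-2a}$.
It differs from $\mR_+$ only because $K$ and $J$ are evaluated at $\alpha$ instead of $\alpha_+$.
By \eqref{errors}, the difference is
\[
\big( K(\alpha_+) - K(\alpha) \big) (\dot B_+ - B_+Q_+) + \big( J(\alpha_+) - J(\alpha) \big) B_+ ,
\]
whose norm is $\lesssim N^{c-2a}$ by Lemma \ref{taylor} and \eqref{h}.
This proves the second bound in \eqref{newerrors}, and with it Proposition \ref{step}. \qed

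\section{The Newton iteration}

It is enough to prove Theorem \ref{main} when $s$ is an integer larger than $\frac d2 + 1$.
We fix an integer $a = a(\nu,s,b)$ such that
\begin{equation}\label{a}
a \geq 3c_0 + 8, \qquad 2a - c_0 - 2(s+2) \geq (2a+1) b ,
\end{equation}
which is possible since $b<1$, and we set
\[
q := 12a + 5d + 14, \qquad N_0 := \e^{-1/(2a+1)}, \qquad N_{n+1} := N_n^{4/3}.
\]
For any fixed $t>0$ we have $\sum_{n \geq 0} N_n^{-t} \leq 2N_0^{-t}$ once $\e$ is small.

\begin{proposition}\label{iteration}
Let $f \in C^q$ be odd and let $\e$ be small enough.
For all $n \geq 0$ there are sets $\mG_n$ and small triples $(\alpha_n,B_n,Q_n)$
of degree $N_n$ on $U(\mG_n,N_n)$, with $\alpha_0 = 0$, such that
\begin{gather}
\mG_0 = \Omega, \qquad \mG_{n+1} = \mG_n \cap \mO(Q_n,N_{n+1}), \notag \\
\err_n \leq N_n^{-2a}, \qquad \|\mR_n\| \leq N_n^{-a}, \label{errn} \\
|\alpha_{n+1} - \alpha_n|_{s+2} \leq N_n^{-(2a+1)b}. \label{cauchy}
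\end{gather}
\end{proposition}

\begin{proof}
Start from $(\alpha,B,Q) = (0,1,0)$. Its errors are $\mR = 0$ and
$\err = \e |Pf|_0 \lesssim N_0^{-2a-1}$, so \eqref{errn} holds for $n=0$.
Given the $n$-th triple, Proposition \ref{step} produces the next one.
By the first condition in \eqref{a}, the bounds \eqref{newerrors} imply
\begin{equation}\label{gain}
\err_{n+1} \leq N_{n+1}^{-2(a+1)}, \qquad \|\mR_{n+1}\| \leq N_{n+1}^{-(a+1)},
\end{equation}
which is more than \eqref{errn} requires.
Since $1 + N_{n+1} \leq N_n^2$, the second condition in \eqref{a} and \eqref{increments}
give \eqref{cauchy}. Summing the increments of all the steps so far, we find
\[
|\alpha_{n+1}|_{s+2} \leq 2\e^b, \qquad \|B_{n+1} - 1\| + \|Q_{n+1}\|_\Lambda \leq 2N_0^{-1}.
\]
As $s+2 \geq 4$, the new triple is small.
\end{proof}

\section{Measure estimate}

\begin{proposition}\label{measure}
If $Q$ is an odd multiplier with $\|Q\|_\Lambda \leq \kappa$ and $N \geq 2$, then
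$|\Lambda \setminus \mO(Q,N)| \lesssim N^{-1}$.
\end{proposition}

\begin{proof}
First discard the $\lm \in \Lambda$ such that $|\lm \cdot k| < N^{-d-1}$ for some $0 < |k| \leq N$.
They form a set of measure $\lesssim N^{-1}$.
For the remaining $\lm$, and for $|j| \geq 2N^{d+1}$, Lemma \ref{decay} gives
\[
|H_k(j) X| \geq (1 - 2\kappa) N^{-d-1} |X| \geq N^{-\tau} |X| .
\]
We are left with $\lesssim N^{4d+3}$ pairs $(k,j)$.
It suffices to show that each of them excludes a set of measure
$\lesssim N^{-\tau/9} = N^{-4d-4}$.

Fix such a pair and let $\hat k := k/|k|$.
In a fixed basis of $\Mat_{3\times3}(\C) \simeq \C^9$, the map $H_k(j)/(\ii|k|)$ equals
$\lm \cdot \hat k$ times the identity, plus a matrix of norm $[\,\cdot\,]_\Lambda \leq C\kappa$.
Hence the function $g := \operatorname{Re} \det \big( H_k(j)/(\ii|k|) \big)$ satisfies
$[g - (\lm \cdot \hat k)^9]_\Lambda \leq C\kappa$.
In both bounds $C$ depends only on $\nu$ and $\Lambda$. So, for $\kappa = \kappa(\nu,\Omega)$ small,
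\begin{equation}\label{ninth}
(\hat k \cdot \pa_\lm)^9 g \geq 1 \quad \text{on } \Lambda .
\end{equation}
The entries of $H_k(j)/(\ii|k|)$ are bounded on $\Lambda$.
If $|H_k(j)X| < N^{-\tau}|X|$ for some $X$, Cramer's rule therefore gives $|g(\lm)| \lesssim N^{-\tau}$.
We apply Lemma \ref{sublevel} on each chord of $\Lambda$ parallel to $k$,
and conclude by Fubini's theorem.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $\Omega_\e := \bigcap_n \mG_n$. This set is closed in $\Omega$ and, by Proposition \ref{measure},
\[
|\Omega \setminus \Omega_\e| \lesssim \sum_{n \geq 1} N_n^{-1} \lesssim \e^{1/(2a+1)} \leq \e^{1/q}.
\]
Fix $\lm \in \Omega_\e$. By \eqref{cauchy}, $\alpha_n$ converges in $C^{s+2}(\T^d)$
to an odd field $\alpha$ with $\|\alpha\|_{C^{s+2}} \lesssim \e^b$.
Then $E(\alpha_n) \to E(\alpha)$ and $\rho(\alpha_n) \to \rho(\alpha)$ uniformly.
Since $P$ is bounded on $L^2$, \eqref{errn} shows that $\alpha$ solves \eqref{lagrange}.
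The first equation of \eqref{lagrange} says that
\[
E(\alpha) = - \nabla \pi, \qquad \pi := - \Delta^{-1} \dv E(\alpha).
\]
Here $\pi$ is even, and $\|\pi\|_{H^s} \leq \|E(\alpha)\|_{H^s} \lesssim \e^b$.

The map $\Theta(\ph,y) := (\ph, y + \alpha(\ph,y))$ is an odd diffeomorphism of $\T^d$,
close to the identity in $C^{s+2}$. Hence the functions
\[
u := (D\alpha) \circ \Theta^{-1}, \qquad p := \pi \circ \Theta^{-1}
\]
are even and satisfy $\|u\|_{H^s} + \|p\|_{H^s} \lesssim \e^b$.
They are of class $C^1$ because $s > \frac d2 + 1$.
From $D\Theta = (\omega, \zeta + u \circ \Theta)$ and the chain rule we get
\[
D^2 \alpha = \big( \omega \cdot \pa_\ph u + (\zeta + u) \cdot \nabla u \big) \circ \Theta,
\qquad
\nabla \pi = A^\top (\nabla p) \circ \Theta .
\]
As $A$ is invertible, $E(\alpha) = -\nabla\pi$ is the first equation of \eqref{euler}
composed with $\Theta$. Finally, $\dot A = ((\nabla u) \circ \Theta) A$, so that
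\[
0 = D \det A = \operatorname{tr}(\dot A A^{-1}) \det A = (\dv u) \circ \Theta .
\]
This is the second equation of \eqref{euler}. \qed

\begin{remark}[\bf Smooth forces]\label{smooth}
The corrections built in Proposition \ref{step} do not involve $a$.
If $f \in C^\infty$, the proposition holds for every $a' \geq a$ once $N \geq N_*(a')$.
By \eqref{gain}, if \eqref{errn} holds with $a'$ for all large $n$,
then it holds with $a'+1$ for all large $n$.
So $|\alpha_{n+1} - \alpha_n|_0$ decays faster than any power of $N_n$,
and $\alpha, u, p \in C^\infty$.
\end{remark}

\begin{remark}[\bf Vorticity formulation]\label{vorticity}
Apply Theorem \ref{main} with $s+1$ in place of $s$, with $b > \frac12$, with $\e^2$ in place of $\e$,
and with the $x$-average of $f$ removed.
Averaging \eqref{euler} in $x$ shows that the $x$-average of $u$ is annihilated by
$\omega \cdot \pa_\ph$. It is therefore constant, as $\lm \cdot k \neq 0$ for $k \neq 0$ on $\Omega_\e$.
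The constant is the mean of $D\alpha$, namely zero, because $\Theta$ preserves volume.
Thus $v := \e^{-1} \curl u$ is odd, $\|v\|_{H^s} \lesssim \e^{2b-1}$, and
\[
(\omega \cdot \pa_\ph + \zeta \cdot \nabla) v
+ \e \big( \mathcal U \cdot \nabla v - v \cdot \nabla \mathcal U - \curl f \big) = 0,
\qquad \mathcal U := \curl (-\Delta)^{-1} v .
\]
This gives \cite[Theorem 1.2]{BM}.
\end{remark}

\appendix

\section{Appendix}

The following sublevel estimate is classical (see for instance \cite[Theorem 17.1]{R}).
We recall the usual argument by divided differences.

\begin{lemma}\label{sublevel}
Let $g$ be a real $C^9$ function on a bounded interval, with $|g^{(9)}| \geq 1$.
Then, for every $\eta>0$, the set $\{ |g| \leq \eta \}$ has measure at most $C\eta^{1/9}$,
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $\mu > 0$ be the measure of the set. Choose points in it one at a time,
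and after each choice delete the interval of length $\mu/10$ centered at the chosen point.
Nine deletions cannot exhaust the set, so we obtain points $t_0,\dots,t_9$
at mutual distances at least $\mu/20$.
By the mean value theorem for divided differences,
\[
\frac{1}{9!} \leq \Big| \sum_{i=0}^9 \frac{g(t_i)}{\prod_{l \neq i} (t_i - t_l)} \Big|
\leq 10 \, \eta \Big( \frac{20}{\mu} \Big)^9 . \qedhere
\]
\end{proof}

\end{document}
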